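\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\begin{titlepage}
\vspace*{4cm}
\begin{center}
{\bf Gauge Independent Scalar Couplings to Electromagnetism\\ from Perturbative Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{center}
ABSTRACT
\end{center}
Searches for ultralight scalars rely on couplings to electromagnetism of dimensions five and six. A Hartree calculation, made in one gauge and for a constant scalar, has suggested that graviton loops induce such a coupling at order $G^2$. We compute the complete, gauge independent one loop logarithm on an arbitrary classical solution. The theory is gravity coupled to any number of scalars and Abelian vectors, with arbitrary potential, scalar metric, gauge kinetic matrix and theta matrix. The proposed logarithm cancels. Gravity instead induces a coupling of order $G$, proportional to the potential times a covariant Laplacian of the gauge couplings, and we give its coefficient. For example, an axion-photon coupling $g$ gives every scalar of mass $m$ a dimension six coupling of order $G g^2 m^2$.
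\end{titlepage}

\section{Introduction}

Atom interferometers can detect an ultralight scalar through the couplings $\phi F^2$ and $\phi^2 F^2$, so it matters whether gravity forces these couplings to exist \cite{CS}. The standard view was that perturbation theory produces nothing below dimension eight \cite{Calmet}. Katuwal and Woodard \cite{KW} challenged this view by noting that a constant scalar of mass $m$ supports a de Sitter geometry. Replacing pairs of gravitons in Maxwell's equation by the coincident propagator, they found a coupling of strength $\frac{16}{3} G^2 m^2 \phi^2$ times a logarithm of $\phi$.

That calculation used one gauge, omitted the diagram with two cubic vertices, and held the scalar at a value which does not solve its field equation. These restrictions are serious. The Hartree approximation can give the wrong sign \cite{WW}, and the vacuum polarization depends on the gauge \cite{GMPW}. Gauge dependence has been removed from Maxwell's equation on flat space \cite{KW2}, and the analogous problem for scalars on de Sitter is under active study \cite{GMPW2}.

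Ultraviolet logarithms offer a way around these problems because they are gauge independent when the background obeys the field equations \cite{gauge}. They are known for gravity coupled to scalars \cite{tHV,BKK}, to a cosmological constant \cite{CD}, and to a minimally coupled photon \cite{DvN,DGLP}. A dilaton with exponential coupling has been treated on backgrounds where it is constant \cite{CGLZ,KP}, and recently off shell \cite{EMD}. On-shell methods give the four point divergences of massless theories, including axion and dilaton vertices \cite{BHRSW,FRS}. The terms without gravity are known for general couplings \cite{HJM}. The most general gravitational calculation we know is for supergravity, in which the potential has a special form and the gauge kinetic matrix is one holomorphic function times a constant diagonal matrix \cite{GJS}.

In this paper we obtain the full one loop logarithm without restricting the potential, the coupling functions, the number of fields or the classical solution. The result is equation (\ref{main}). It shows that the logarithm of \cite{KW} cancels, and that graviton loops add nothing to the nonderivative coupling even when electromagnetic duality would allow them to. It also determines the gravitationally induced couplings of dimensions five and six which do occur. They are given by equation (\ref{photon}), and they are of order $G$ rather than $G^2$.

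Section \ref{calc} derives these results and checks them against known special cases. Section \ref{concl} discusses their meaning and their limitations.

\section{Calculation}\label{calc}

We study $N$ scalars and $n$ Abelian vectors coupled to gravity, with the Euclidean Lagrangian,
\begin{equation}
\mathcal{L} = -\frac{R}{16\pi G} + \frac12 \gamma_{ij} \partial_\mu \phi^i \partial^\mu \phi^j + V + \frac14 f_{AB} F^A \!\cdot\! F^B + \frac{i}{4} \theta_{AB} F^A \!\cdot\! \widetilde{F}^B \; . \label{L}
\end{equation}
Here $\gamma_{ij}$, $V$, $f$ and $\theta$ are arbitrary functions of the scalars, with $\gamma$ and $f$ positive. The model of \cite{KW} has $N=n=f=1$, $\theta=0$ and $V=\frac12 m^2\phi^2$.

We set $8\pi G=1$ until the end and use orthonormal frames in spacetime and in field space. Spheres have positive curvature. A dot contracts all spacetime indices, a hat denotes the traceless part, $W$ is the Weyl tensor and $E_4$ is the Euler density. The sign $\simeq$ means equality up to the divergence of a gauge invariant current. The chiral parts $U^\pm=\frac12(U\pm\widetilde{U})$ of two forms obey,
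\begin{equation}
U^\pm_{\mu\rho} U'^{\pm}_{\nu\rho} + U^\pm_{\nu\rho} U'^{\pm}_{\mu\rho} = \tfrac12 \delta_{\mu\nu} \, U^\pm \!\cdot\! U'^{\pm} \; , \qquad U^+_{\mu\rho} U'^{-}_{\nu\rho} = U^+_{\nu\rho} U'^{-}_{\mu\rho} \; . \label{forms}
\end{equation}

Write $f=L^T L$ and $\N^\pm=f\pm i\theta$. The normalized field strengths are $\F=LF$, and derivatives of the couplings enter through the symmetric matrices \cite{GZ},
\begin{align}
P^\pm_i &\equiv p_i \pm q_i \equiv \tfrac12 L^{-T} \partial_i \N^\pm L^{-1} \; , \qquad P^\pm_\mu \equiv P^\pm_i \partial_\mu \phi_i \; , \\
P^\pm_{ij} &\equiv D_i P^\pm_j = \tfrac12 L^{-T} \nabla_i \nabla_j \N^\pm L^{-1} - P^\pm_i P^\pm_j - P^\pm_j P^\pm_i \; . \label{Pij}
\end{align}
The derivative $\nabla$ includes the $O(n)$ connection for which $\nabla L=pL$. The derivative $D$ is its $U(n)$ extension, with $D\F^\pm=(\nabla\pm q)\F^\pm$ and $DP^\pm=\nabla P^\pm\mp\{q,P^\pm\}$. We also need the following combinations, in which $\tr$ acts on the vector labels $A,B$,
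\begin{gather}
\Phi_{\mu\nu} \equiv \partial_\mu\phi_i \partial_\nu\phi_i \; , \qquad \Phi_{ij} \equiv \partial_\mu\phi_i \partial_\mu\phi_j \; , \qquad \Phi \equiv \Phi_{\mu\mu} \; , \nonumber \\
Z_\pm^{AB} \equiv \F^{\pm A}\!\cdot\!\F^{\pm B} \; , \qquad T^{AB}_{\mu\nu} \equiv 2\F^{+A}_{\mu\rho} \F^{-B}_{\nu\rho} \; , \qquad T_{\mu\nu} \equiv T^{AA}_{\mu\nu} \; , \nonumber \\
J^\pm_i \equiv \tr(P^\pm_i Z_\pm) \; , \qquad J_i \equiv \tfrac12 (J^+_i + J^-_i) \; , \qquad J_{ij} \equiv \tfrac12 \tr(P^+_{ij} Z_+ + P^-_{ij} Z_-) \; , \nonumber \\
\Xi_{ij} \equiv \mathcal{R}_{ikjl} \Phi_{kl} \; , \qquad \Xi_{ij\mu\nu} \equiv \mathcal{R}_{ijkl} \partial_\mu\phi_k \partial_\nu\phi_l \; , \qquad M_{ij} \equiv V_{ij} - \Xi_{ij} + J_{ij} \; .
\end{gather}
Here $\mathcal{R}_{ijkl}$ is the curvature of $\gamma_{ij}$, subscripts on $V$ are covariant derivatives, and $\hat\Phi$ will mean the traceless part of $\Phi_{\mu\nu}$. The field equations are,
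\begin{equation}
R_{\mu\nu} = \Phi_{\mu\nu} + V\delta_{\mu\nu} + T_{\mu\nu} \; , \qquad \Box\phi_i = V_i + J_i \; , \qquad D_\mu \F^\pm_{\mu\nu} = -P^\mp_\mu \F^\mp_{\mu\nu} \; . \label{eom}
\end{equation}
In particular, $\hat{R}=\hat\Phi+T$ and $R=\Phi+4V$.

For an operator $-\mathcal{D}^2+X$ whose connection has curvature $\Omega_{\mu\nu}$, the relevant heat kernel coefficient is \cite{Vassilevich},
\begin{equation}
b_4 \simeq \mathrm{Tr}\Bigl[ \tfrac12 \bigl(X-\tfrac16 R\bigr)^2 + \tfrac{1}{12} \Omega_{\mu\nu}\Omega_{\mu\nu} + \tfrac{1}{180} \bigl(R_{\mu\nu\rho\sigma}^2 - R_{\mu\nu}^2\bigr) \Bigr] \; . \label{b4}
\end{equation}
The one loop running of the Lagrangian is,
\begin{equation}
16\pi^2 \mu \frac{d\mathcal{L}}{d\mu} = \B \equiv b_4(\text{fields}) - 2\, b_4(\text{ghosts}) \; . \label{RG}
\end{equation}
On solutions of (\ref{eom}), $\B$ is independent of the gauge and of how the fluctuations are parametrized, up to total derivatives \cite{gauge}. We may therefore make the most convenient choices.

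Expand the metric as $e^{\psi} g\, e^{2h}$ with $h$ traceless. Let $\varphi_i$ be the geodesic displacement of the scalars and $L^{-1}a_\mu$ the fluctuation of the vectors, and write $b\equiv(h,\psi,\varphi)$. We add the gauge fixing term $C_\mu C_\mu+\frac12 C^2$, with,
\begin{equation}
C_\mu = \nabla_\nu h_{\mu\nu} - \tfrac12 \partial_\mu\psi - \varphi_i \partial_\mu\phi_i \; , \qquad C = (\nabla_\mu + p_\mu) a_\mu \; .
\end{equation}
The metric enters the vector Lagrangian only as $\frac14\F\cdot e^{-2H}\F$, where the map $(HU)_{\mu\nu}\equiv h_{\mu\rho}U_{\rho\nu}+h_{\nu\rho}U_{\mu\rho}$ reverses chirality. Using (\ref{eom}), the quadratic Lagrangian is,
\begin{align}
\mathcal{L}^{(2)} \simeq{}& \tfrac12 (\nabla h)^2 - \tfrac12 (\nabla\psi)^2 + \tfrac12 (\nabla\varphi)^2 + \mathcal{U} + \tfrac12 C^2 \nonumber \\
& + \sum_\pm \Bigl[ \tfrac14 \delta F^\pm \!\cdot\! \N^\pm \delta F^\pm + (L\,\delta F^\pm)\!\cdot\! K^\pm b + \tfrac12 (K^\pm b)^2 \Bigr] \; , \label{L2} \\
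\mathcal{U} \equiv{}& -R_{\mu\rho\nu\sigma} h_{\mu\nu} h_{\rho\sigma} + \Phi_{\mu\nu} h_{\mu\rho} h_{\nu\rho} + \psi\, T\!\cdot\! h + V\psi^2 + 2\varphi_i h_{\mu\nu} \nabla_\mu\partial_\nu\phi_i \nonumber \\
& + \psi\varphi_i (2V_i - \Box\phi_i) + \tfrac12 (M_{ij} + 2\Phi_{ij}) \varphi_i\varphi_j \; , \\
K^\pm b \equiv{}& -H\F^\mp + \varphi_i P^\pm_i \F^\pm \; . \label{K}
\end{align}
All mixing between the vectors and the other fields is now contained in the two forms $K\equiv K^++K^-$. It is simplest to treat $K$ as arbitrary and to substitute (\ref{K}) at the end. Accordingly, we write $\B=\B_b+\B_a+\Q$, where $\B_b$ and $\B_a$ come from $b$ and $a$ with their ghosts at $K=0$, and $\Q$ is the remainder.

The ghost operator is triangular. Its diagonal blocks are $-\nabla^2\delta_{\mu\nu}-R_{\mu\nu}+2\Phi_{\mu\nu}$ and $-\nabla^2+u$, where $u\equiv p_\mu p_\mu+\nabla_\mu p_\mu$.

We begin with $\B_b$. On $h$, the matrix $X-\frac16 R$ is a sum of three mutually orthogonal maps. The first is $h_{\mu\nu}\to-2W_{\mu\rho\nu\sigma}h_{\rho\sigma}$, whose square has trace $3W^2$. The second is the symmetric, traceless product with $4\hat\Phi+2T$, whose square has trace $(4\hat\Phi+2T)^2$. The third is $\frac12\Phi$ times the nine dimensional identity. Entries which mix $\psi$ with other fields contribute with a minus sign, because of the sign of its kinetic term. Hence,
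\begin{align}
\B_b \simeq{}& \tfrac32 W^2 + 2(2\hat\Phi+T)^2 + \tfrac98 \Phi^2 + \tfrac12 \bigl(2V+\tfrac16 R\bigr)^2 - T^2 + 4(\nabla_\mu\partial_\nu\phi_i)^2 - (\Box\phi_i)^2 \nonumber \\
& - (\Box\phi_i - 2V_i)^2 + \tfrac12 \bigl(M_{ij}+2\Phi_{ij}-\tfrac16 R\delta_{ij}\bigr)^2 - \tfrac12 R_{\mu\nu\rho\sigma}^2 - \tfrac{1}{12}\Xi_{ij\mu\nu}^2 \nonumber \\
& - (\hat\Phi-T)^2 - \bigl(\Phi-\tfrac56 R\bigr)^2 + \tfrac16 R_{\mu\nu\rho\sigma}^2 + \tfrac{N+2}{180} \bigl(R_{\mu\nu\rho\sigma}^2 - R_{\mu\nu}^2\bigr) \; .
\end{align}
The first three terms on the last line come from the diffeomorphism ghosts. We simplify with,
\begin{gather}
W^2 = E_4 + 2\hat{R}^2 - \tfrac16 R^2 \; , \qquad R_{\mu\nu\rho\sigma}^2 = E_4 + 4\hat{R}^2 \; , \qquad \Phi_{ij}^2 = \hat\Phi^2 + \tfrac14\Phi^2 \; , \nonumber \\
(\nabla_\mu\partial_\nu\phi_i)^2 \simeq (\Box\phi_i)^2 - R_{\mu\nu}\Phi_{\mu\nu} + \Xi_{ij}\Phi_{ij} \; .
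\end{gather}
The result is,
\begin{align}
\B_b \simeq{}& \tfrac{212+N}{180} E_4 + \tfrac{102+N}{60} \hat{R}^2 + \tfrac{N-58}{80} R^2 + 5\hat\Phi^2 + 6\hat\Phi\!\cdot\! T + \tfrac34 \Phi^2 + \tfrac12 M_{ij}^2 - \tfrac{1}{12}\Xi_{ij\mu\nu}^2 \nonumber \\
& + 2(\Box\phi_i)^2 + 4V_i\Box\phi_i - 4V_iV_i + 2(M_{ij}+2\Xi_{ij})\Phi_{ij} - \tfrac16 R M_{ii} \; . \label{Bb}
\end{align}

We compute $\B_a$ and $\Q$ first for $\theta=0$, so that $P^\pm=p$ and $D=\nabla$. We display the answers with the $\pm$ labels in place, and show afterwards that they then hold for any $\theta$. Because $\nabla-p$ is flat, we have $\nabla_{[\mu}p_{\nu]}=0$, and the $O(n)$ curvature is $-[p_\mu,p_\nu]$. At $K=0$ the vector operator is $-\nabla^2+Y$, with,
\begin{equation}
Y_{\mu\nu} = R_{\mu\nu} + u\,\delta_{\mu\nu} - 2\nabla_\mu p_\nu + 2[p_\mu,p_\nu] \; .
\end{equation}
Partial integration gives $R_{\mu\nu}\,\tr\nabla_\mu p_\nu\simeq\frac12 R\,\tr\nabla_\mu p_\mu$ and,
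\begin{equation}
\tr (\nabla_\mu p_\nu)^2 \simeq \tr\bigl\{ (\nabla_\mu p_\mu)^2 - R_{\mu\nu}p_\mu p_\nu + [p_\mu,p_\nu]^2 \bigr\} \; .
\end{equation}
The commutators therefore cancel in $\mathrm{Tr}\,Y^2$, while the $\Omega^2$ terms of the vectors and their ghosts supply $\frac16\tr[p_\mu,p_\nu]^2$. Equation (\ref{b4}) yields,
\begin{align}
\B_a \simeq{}& \tfrac{n}{10} W^2 - \tfrac{31n}{180} E_4 - 2\bigl(\hat{R}_{\mu\nu} - \tfrac{1}{12}R\delta_{\mu\nu}\bigr) \tr(P^+_\mu P^-_\nu) + \mathcal{P} \; , \label{Ba} \\
\mathcal{P} \equiv{}& \tr\Bigl[ D_\mu P^+_\mu D_\nu P^-_\nu + \tfrac23 P^+_\mu P^-_\mu P^+_\nu P^-_\nu + \tfrac13 P^+_\mu P^-_\nu P^+_\mu P^-_\nu \Bigr] \; .
\end{align}
For $n=1$ this is Osborn's result, which he obtained directly with $\theta\neq0$ \cite{Osborn}.

We turn to $\Q$. Let $\langle\;,\,\rangle$ denote the sum over an orthonormal basis of the fields $h$ and $\varphi$, and define,
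\begin{gather}
j^\pm_\nu \equiv D_\mu K^\pm_{\mu\nu} \; , \qquad S_\pm^{AB} \equiv \langle K^{\pm A}_{\mu\nu},K^{\pm B}_{\mu\nu}\rangle \; , \qquad \T^{AB}_{\mu\nu} \equiv 2\langle K^{+A}_{\mu\rho},K^{-B}_{\nu\rho}\rangle \; , \\
\G^{AB}_{\mu\nu} \equiv \langle K^A_{\mu\rho},K^B_{\nu\rho}\rangle = \tfrac14 S^{AB}\delta_{\mu\nu} + \T^{(AB)}_{\mu\nu} + \zeta^{AB}_{\mu\nu} \; .
\end{gather}
Here $D$ acts on $K^\pm$ as it does on $\F^\mp$, $S\equiv S_++S_-$, and $\zeta$ is antisymmetric in both pairs of indices. We also write $j\equiv j^++j^-$ and $\tilde\jmath\equiv j^+-j^-$.

The derivative mixing in (\ref{L2}) is absorbed by taking $\mathcal{D}=\nabla+\omega$, where $\omega_\mu$ is antisymmetric and maps $b$ to the vector $K_{\mu\nu}b$. This also absorbs $\frac12(Kb)^2$, so the $bb$ block of $X$ is unchanged. The $aa$ block becomes $Y-\G$, and the $ab$ block is $-(j_\nu+2p_\mu K_{\mu\nu})$. The terms of $\frac12\mathrm{Tr}(X-\frac16R)^2$ quadratic in $K$ are,
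\begin{align}
|j_\nu + 2p_\mu K_{\mu\nu}|^2 &- \bigl(Y_{\mu\nu}-\tfrac16 R\delta_{\mu\nu}\bigr)^{AB} \G^{AB}_{\mu\nu} = |j|^2 + 4(p_\mu)_{AB}\langle j^A_\nu,K^B_{\mu\nu}\rangle \nonumber \\
& - \tr\bigl[ S\bigl(\tfrac{1}{12}R + \tfrac12\nabla_\mu p_\mu\bigr)\bigr] + \bigl(4p_\mu p_\nu + 2\nabla_\mu p_\nu - R_{\mu\nu}\bigr)_{AB} \T^{AB}_{\mu\nu} \; . \label{X2}
\end{align}
The terms containing $\zeta$ and $S\,p_\mu p_\mu$ have canceled. Those of $\frac{1}{12}\mathrm{Tr}\,\Omega^2$ are,
\begin{equation}
-\tfrac16 |\nabla_\mu K_{\nu\lambda} - \nabla_\nu K_{\mu\lambda}|^2 - \tfrac13 \langle K_{\nu\lambda}, \Omega^0_{\mu\nu} K_{\mu\lambda}\rangle \; , \label{O2a}
\end{equation}
where $\Omega^0_{\mu\nu}$ is the curvature of $\nabla$ acting on $\lambda$, $A$ and the label of $b$. For $I\equiv\langle\nabla_\mu K^A_{\nu\lambda},\nabla_\nu K^A_{\mu\lambda}\rangle$ we have the two identities,
\begin{equation}
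|\nabla K|^2 = 2I + 2|\tilde\jmath\,|^2 \; , \qquad I \simeq |j|^2 - R_{\mu\nu}\G^{AA}_{\mu\nu} - \langle K_{\nu\lambda},\Omega^0_{\mu\nu}K_{\mu\lambda}\rangle \; .
\end{equation}
They remove $\Omega^0$ from (\ref{O2a}), leaving,
\begin{equation}
-\tfrac13 |j|^2 - \tfrac23 |\tilde\jmath\,|^2 + \tfrac{1}{12} R\,\tr S + \tfrac13 R_{\mu\nu}\T^{AA}_{\mu\nu} \; . \label{O2}
\end{equation}
The term $R\,\tr S$, which would have given a coupling $VF^2$, cancels between (\ref{X2}) and (\ref{O2}). By (\ref{forms}), the part of $4p_\mu\langle j_\nu,K_{\mu\nu}\rangle$ with opposite chiralities equals $2(p_\mu)_{AB}\nabla_\nu\T^{AB}_{\mu\nu}$. It combines with the $\nabla_\mu p_\nu$ term of (\ref{X2}) into a total derivative.

The terms quartic in $K$ come from $\frac12\G^2$ and from the two diagonal blocks of $[\omega_\mu,\omega_\nu]$. Let $r$ and $s$ label the components of $b$. Regard $K_1=K^{Ar}$, $K_2=K^{Br}$, $K_3=K^{Bs}$ and $K_4=K^{As}$ as $4\times4$ matrices, with all labels summed. Write $[1234]$ for the trace of $K_1K_2K_3K_4$, and $(12)_\pm$ for $K_1^\pm\cdot K_2^\pm$. The three contributions are,
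\begin{equation}
\tfrac12 [1234] - \tfrac16 \bigl\{ (K_1\!\cdot\!K_4)(K_2\!\cdot\!K_3) - [1423] \bigr\} - \tfrac16 \bigl\{ [1234] - [1423] \bigr\} \; . \label{quartic}
\end{equation}
Relations (\ref{forms}) imply,
\begin{align}
4[1234] = \sum_\pm \Bigl\{ & (12)_\pm(34)_\pm - (13)_\pm(24)_\pm + (14)_\pm(23)_\pm \nonumber \\
& + (12)_\pm(34)_\mp + (13)_\pm(24)_\mp + (14)_\pm(23)_\mp \Bigr\} \; ,
\end{align}
so (\ref{quartic}) reduces to $\frac13(12)_+(34)_-+\frac13(13)_+(24)_-$. Adding this to (\ref{X2}) and (\ref{O2}) gives,
\begin{align}
\Q \simeq{}& \tfrac83 \langle j^{+A}_\nu,j^{-A}_\nu\rangle + \sum_\pm \Bigl[ 4(P^\mp_\mu)_{AB}\langle j^{\pm A}_\nu,K^{\pm B}_{\mu\nu}\rangle - \tfrac12 \tr\bigl(S_\pm D_\mu P^\mp_\mu\bigr) \Bigr] \nonumber \\
& + 4(P^-_\mu P^+_\nu)_{AB}\T^{AB}_{\mu\nu} - \tfrac23 R_{\mu\nu}\T^{AA}_{\mu\nu} + \tfrac13 \T^{AB}\!\cdot\!\T^{BA} + \tfrac13 \tr(S_+S_-) \; . \label{Q}
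\end{align}

To restore $\theta$ we use duality. The second line of (\ref{L2}) keeps its form under constant linear transformations of the vectors and constant shifts of $\theta$. It also keeps its form if we add $\frac{i}{2}\delta F\cdot\widetilde{F}_D$, with $F_D$ a dual field strength, and integrate over $\delta F$. This Gaussian integral makes the replacements,
\begin{equation}
\N^\pm \to (\N^\pm)^{-1} \; , \qquad L^T K^\pm \to \mp i\,(\N^\pm)^{-1} L^T K^\pm \; ,
\end{equation}
as follows from $\mathrm{Re}\,(\N^+)^{-1}=(\N^+)^{-1}f(\N^-)^{-1}$. These operations generate $Sp(2n,\mathbb{R})$, which acts on $K^\pm$ and $P^\pm$ by local $U(n)$ rotations \cite{GZ}. Quadratic actions related by such a transformation have the same logarithmic divergence, up to total derivatives \cite{dual}. Hence $\B_a$ and $\Q$ are $U(n)$ invariant.

They are also single traces, so the $\pm$ labels must alternate along each chain of vector indices. Using $D_{[\mu}P^\pm_{\nu]}=0$ and partial integration, every such invariant of dimension four reduces to the structures in (\ref{Ba}) and (\ref{Q}). To see this for $\Q$, note that $K^+K^-$ can only contract with a symmetric traceless tensor, made from $DD$, $R_{\mu\nu}$ or $P^-P^+$. The product $K^\pm K^\pm$ needs one $P^\mp$ and one derivative, for which there are two contractions. Four factors of $K$ allow only the two pairings found above. For $\B_a$, two factors of $P$ give the terms displayed, and four give just two traces because the $P^\pm$ are symmetric. All these structures remain independent at $\theta=0$, so our calculation has fixed every coefficient.

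It remains to substitute (\ref{K}). If chiral two forms are represented as 3-vectors, then $h$ is a $3\times3$ matrix, and $H$ acts by this matrix or its transpose. Summing over its nine entries gives the graviton contributions,
\begin{gather}
S_\pm = 3Z_\mp \; , \qquad \T^{AB} = T^{BA} \; , \qquad \langle j^{\pm A}_\nu,K^{\pm B}_{\mu\nu}\rangle = \tfrac34 D_\mu\F^{\mp A}\!\cdot\!\F^{\mp B} \; , \nonumber \\
\langle j^{+A}_\nu,j^{-A}_\nu\rangle = D_\mu\F^{+A}_{\mu\nu} D_\rho\F^{-A}_{\rho\nu} = \tfrac12 (P^+_\mu P^-_\nu)_{AB} T^{AB}_{\mu\nu} \; .
\end{gather}
The scalar contributions follow from $K^\pm_i=P^\pm_i\F^\pm$,
\begin{gather}
S_\pm = P^\pm_i Z_\pm P^\pm_i \; , \qquad \T^{AB} = (P^+_i)_{AC}(P^-_i)_{BD} T^{CD} \; , \nonumber \\
j^\pm_{i\nu} = \partial_\mu\phi_j P^\pm_{ij}\F^\pm_{\mu\nu} - P^\pm_i P^\mp_\mu \F^\mp_{\mu\nu} \; . \label{scalarK}
\end{gather}
We also have $D_\mu P^\pm_\mu=P^\pm_i\Box\phi_i+P^\pm_{ij}\Phi_{ij}$ and $T^{AB}\cdot T^{CD}=Z_+^{AC}Z_-^{BD}$. Let $\Q_0$ be (\ref{Q}) without its Ricci term, evaluated with the scalar contributions (\ref{scalarK}) alone. Then,
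\begin{align}
\Q \simeq{}& \Q_0 - \tfrac23 \hat{R}\!\cdot\! T + \tfrac{10}{3} T^2 - 6J_i\Box\phi_i - 6J_{ij}\Phi_{ij} + \tfrac{16}{3}(P^+_\mu P^-_\nu)_{AB}T^{AB}_{\mu\nu} \nonumber \\
& - \tfrac23 (P^+_iP^-_i)_{AB}\, \hat{R}\!\cdot\! T^{AB} + \tfrac23 J^+_iJ^-_i + \sum_\pm \tr\bigl(Z_\pm P^\pm_i Z_\pm P^\pm_i\bigr) \; . \label{Qon}
\end{align}
The terms of (\ref{Bb}) and (\ref{Qon}) in which the graviton meets derivatives of the potential combine into a total derivative,
\begin{equation}
2(\Box\phi_i)^2 + 4V_i\Box\phi_i - 4V_iV_i + 2V_{ij}\Phi_{ij} - 6J_i\Box\phi_i = 2\Box V - 4J_iJ_i \; . \label{cancel}
\end{equation}

Adding (\ref{Bb}), (\ref{Ba}) and (\ref{Qon}), and restoring Newton's constant, we reach our main result,
\begin{equation}
16\pi^2\mu\frac{d\mathcal{L}}{d\mu} \simeq \frac{212+N-13n}{180}\,E_4 + (8\pi G)^2 \B_2 + 8\pi G\,\B_1 + \B_0 \; , \label{main}
\end{equation}
where,
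\begin{align}
\B_2 ={}& \tfrac{262+N+12n}{60} (\hat\Phi+T)^2 + \tfrac73 \hat\Phi^2 + \tfrac34 \Phi^2 + \tfrac{3N-4n-174}{240} (\Phi+4V)^2 \; , \\
\B_1 ={}& -\tfrac16 (\Phi+4V) \bigl[ M_{ii} - \tr(P^+_\mu P^-_\mu) \bigr] + (2\Xi_{ij} - 4J_{ij})\Phi_{ij} + \tfrac{16}{3}(P^+_\mu P^-_\nu)_{AB}T^{AB}_{\mu\nu} \nonumber \\
& - (\hat\Phi+T)_{\mu\nu} \Bigl[ 2\,\tr(P^+_\mu P^-_\nu) + \tfrac23 (P^+_iP^-_i)_{AB}T^{AB}_{\mu\nu} \Bigr] \nonumber \\
& - 4J_iJ_i + \tfrac23 J^+_iJ^-_i + \sum_\pm \tr\bigl(Z_\pm P^\pm_i Z_\pm P^\pm_i\bigr) \; , \\
\B_0 ={}& \tfrac12 M_{ij}^2 - \tfrac{1}{12}\Xi_{ij\mu\nu}^2 + \mathcal{P} + \Q_0 \; .
\end{align}
In $\B_0$ it is understood that $D_\mu P^\pm_\mu=P^\pm_i(V_i+J_i)+P^\pm_{ij}\Phi_{ij}$.

Equation (\ref{main}) reproduces four published special cases. Pure gravity with cosmological constant $\Lambda$ gives $\frac{53}{45}E_4-\frac{58}{5}\Lambda^2$ \cite{CD}. Adding one free massless scalar, with $\Lambda=0$, gives $\frac{203}{40}R^2$ besides the Euler term \cite{tHV}. Einstein-Maxwell theory with $\Lambda$ gives $\frac{137}{60}W^2-\frac{53}{45}E_4-\frac{13}{36}R^2$ \cite{DGLP}. Finally, Kaluza-Klein theory has $P^\pm_\phi=\sqrt{3/2}$ in our units. For constant dilaton and $F\cdot F=0$, the coefficients of $T^2$ in $\B_2$, $\B_1$ and $\B_0$ are $\frac{55}{12}$, $-3$ and $\frac32$. The total is $\frac{37}{24}W^2-\frac{31}{72}E_4$, in agreement with \cite{CGLZ}.

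The nonderivative couplings are the terms of (\ref{main}) which are quadratic in $\F$ and free of $\partial\phi$. There are none in $\B_2$, and $\B_1$ contains only $-\frac23VJ_{ii}$. Including those from $\B_0$ gives,
\begin{align}
8\pi^2 L^{-T} \mu\frac{d\N^\pm}{d\mu} L^{-1} ={}& -\frac{16\pi G}{3}\, V P^\pm_{ii} + V_{ij}P^\pm_{ij} \nonumber \\
& + V_i P^\pm_j\, \tr\bigl(P^+_iP^-_j + P^+_jP^-_i\bigr) - V_j P^\pm_i P^\mp_j P^\pm_i \; . \label{flow}
\end{align}
Gravity enters through the first term alone. For a single photon that term is,
\begin{align}
\mu\frac{df}{d\mu}\Big\vert_G &= -\frac{G V}{3\pi} \Bigl[ \nabla_i\nabla_i f - \frac{\partial_i f\partial_i f - \partial_i\theta\partial_i\theta}{f} \Bigr] \; , \nonumber \\
\mu\frac{d\theta}{d\mu}\Big\vert_G &= -\frac{G V}{3\pi} \Bigl[ \nabla_i\nabla_i\theta - \frac{2\,\partial_i f\partial_i\theta}{f} \Bigr] \; . \label{photon}
\end{align}
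Expanding about any value of the scalars gives the induced couplings of dimensions five and six. The brackets vanish precisely when $\theta+if$ is a harmonic map from field space to the hyperbolic plane.

As an example, let $\phi$ have mass $m$ and only gravitational interactions, and let a second scalar $\chi$ be an axion, with $\theta=g\chi$ and $f=1$. Running down from a scale $\mu_0$ induces,
\begin{equation}
\Delta\mathcal{L} = \frac{G g^2 m^2 \phi^2}{24\pi}\, \ln\Bigl(\frac{\mu_0}{\mu}\Bigr)\, F_{\mu\nu}F^{\mu\nu} \; . \label{axion}
\end{equation}

For an oscillating scalar $(\partial\phi)^2$ is as large as $V$, so derivative couplings matter too. With one canonical scalar and one photon, the complete set of gravitational terms quadratic in the field strength is,
\begin{equation}
\mu\frac{d\mathcal{L}}{d\mu} \supset -\frac{G}{12\pi}\bigl[ 4V + 25(\partial\phi)^2 \bigr] J_{\phi\phi} + \Bigl[ \frac{110}{3}G^2 + \frac{4G}{3\pi}P^+_\phi P^-_\phi \Bigr] T^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi \; . \label{one}
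\end{equation}
Graviton loops supply 24 of the 25 units in the first bracket. In the model of \cite{KW} the matrices $P$ vanish. Only the term $\frac{110}{3}G^2$ survives, and it has dimension eight.

Charged particles contribute additively at one loop, so they can be included from known results. At energies below its mass $m_e$, the electron adds the Drummond-Hathrell Lagrangian \cite{DH}. In our conventions, and for $f=1$ and $\theta=0$, this is,
\begin{equation}
\Delta\mathcal{L}_e = -\frac{\alpha}{720\pi m_e^2}\Bigl[ 5R\,F\!\cdot\!F - 26R_{\mu\nu}F_{\mu\rho}F_{\nu\rho} + 2R_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma} + 24(\nabla_\mu F_{\mu\nu})^2 \Bigr] \; .
\end{equation}
Separating the irreducible parts of the curvature turns the bracket into $-\frac76R\,F\cdot F-22\hat{R}\cdot T+2W_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$ on shell. The Einstein equation then gives a finite shift of the coupling function,
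\begin{equation}
\Delta f = \frac{7\alpha G}{135\, m_e^2}\,\bigl[ 4V + (\partial\phi)^2 \bigr] \; . \label{electron}
\end{equation}
This is an elementary consequence of \cite{DH}. For $V=\frac12m^2\phi^2$ its dimension six part exceeds the prefactor $\frac{16}{3}G^2m^2\phi^2$ of \cite{KW} by $7\alpha/(360\,Gm_e^2)\approx8\times10^{40}$.

\section{Conclusion}\label{concl}

Katuwal and Woodard proposed that a scalar can reach electromagnetism through the curvature which its potential generates \cite{KW}. Our calculation confirms this idea but changes the particle which senses the curvature. Loops containing gravitons drop out of (\ref{flow}) for every potential and every coupling function. At order $G^2$ this can be traced to duality, and it was already known for a constant potential and minimal coupling \cite{DGLP}. At order $G$ duality allows the term $V_iJ_i$, which nevertheless cancels in (\ref{cancel}). What remains is a loop of scalars, or of charged particles, joined to the potential by one graviton. The resulting couplings are gauge independent. They do not require the scalar to be constant or homogeneous, or to dominate the stress tensor.

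There are several theoretical limitations. We have computed the coefficient of $\ln\mu$, which is the coefficient that accompanies $\ln\phi$ in \cite{KW}. Finite local terms of the same order depend on the ultraviolet completion, and infrared logarithms which are not accompanied by $\mu$ require a separate analysis. A redefinition of the scalars can move terms between $f$, $\theta$, $\gamma_{ij}$ and $V$. Equation (\ref{flow}) must therefore be used with the running of $\gamma_{ij}$ and $V$ which is read from (\ref{main}) in the same variables. We have not treated non-Abelian vectors or higher loops.

On the phenomenological side, the couplings (\ref{axion}) and (\ref{electron}) carry one power of $G$ instead of two, but they are still proportional to $m^2$. This is unavoidable in perturbation theory when the mass is the only term which breaks the scalar's shift symmetry. At the local dark matter density, (\ref{electron}) changes the fine structure constant by roughly one part in $10^{76}$. A signal in an atom interferometer could therefore not be attributed to these effects.

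\end{document}
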